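\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Factorization of the resonance function and local well-posedness of the nonzero energy NV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kazeykina and Mu\~noz: the Novikov-Veselov (NV) equation at energy $E>0$ is locally well-posed in $H^s(\R^2)$ for $s>\frac12$, with a lifespan bounded below by a positive power of $E$. The proof rests on an exact factorization of the resonance function. It uses no dispersive estimate, no Strichartz estimate and no dyadic decomposition. The local theory is obtained for all real $E$ at once, and the power of $E$ is explicit and positive for every $s>\frac12$.
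\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}

We consider the Novikov-Veselov (NV) equation at energy $E\in\R$,
\begin{equation}\label{NV}
\begin{aligned}
&\partial_t v=8(\partial_z^3+\partial_{\bar z}^3)v+2\partial_z(vw)+2\partial_{\bar z}(v\bar w)-2E(\partial_z w+\partial_{\bar z}\bar w),\\
&\partial_{\bar z}w=-3\partial_z v,\qquad v|_{t=0}=v_0 .
\end{aligned}
\end{equation}
Here $z=x+iy$, $\partial_z=\frac12(\partial_x-i\partial_y)$ and $\partial_{\bar z}=\frac12(\partial_x+i\partial_y)$. The unknown $v$ is real-valued, and $w=-3\partial_{\bar z}^{-1}\partial_zv$ is obtained from $v$ by a bounded Fourier multiplier.

\medskip

Our aim is an elementary and self-contained proof of the following result, which contains the main theorem of Kazeykina and Mu\~noz \cite[Theorem 1.1]{KM2}.

\begin{thm}\label{main}
Let $s>\frac12$. For every $E\in\R$, equation \eqref{NV} is locally well-posed in $H^s(\R^2)$. If $E>0$, the lifespan $T^*$ of the solution satisfies
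\begin{equation}\label{life}
T^*\geq \frac{c\,(1+E)^{\alpha}}{(1+\|v_0\|_{H^s})^{2}}
\qquad\text{whenever}\quad 0<\alpha<\delta:=\min\Big\{\frac{2s-1}{10},\frac15\Big\},
\end{equation}
where $c>0$ depends only on $s$ and $\alpha$.
\end{thm}

Theorem \ref{Cauchy} below gives the details. The solution belongs to $C([0,T];H^s)$ and depends analytically on $v_0$. It is unique in a class which contains the Bourgain spaces $X^{s,b}$, $b>\frac12$, used in \cite{KM2}.

\subsection{The NV equation}

Equation \eqref{NV} goes back to Manakov \cite{Manakov} and to Novikov and Veselov \cite{NV}. It is integrable by inverse scattering for the planar Schr\"odinger operator at the single energy $E$. Its conservation laws are not coercive, and at $E=0$ smooth solutions can blow up \cite{TT}. After rescaling, its formal limits as $E\to\pm\infty$ are the Kadomtsev-Petviashvili (KP) equations, see \cite[Appendix B]{KM1}. This is one reason to follow the dependence of the lifespan on $E$.

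\medskip

Local well-posedness for $s>\frac12$ is due to Angelopoulos \cite{An} for $E=0$, and to Kazeykina and Mu\~noz for $E<0$ \cite{KM1} and $E>0$ \cite{KM2}. These proofs combine $X^{s,b}$ spaces with Strichartz estimates that gain derivatives. At positive energy the linear estimates require a long study of degenerate stationary points, which takes up most of \cite{KM2}.

\medskip

Adams and Gr\"unrock \cite{AG} discovered that, at $E=0$, the symmetrized symbol of the nonlinearity contains the resonance function as a factor. Together with Strichartz estimates, this gave them the range $s>-\frac34$. Recently Chapouto, Correia and Ramos \cite{CCR} reached $s>-1$ for every fixed $E$, by an infinite normal form expansion and a gauge transform. In an appendix they also treat $s>-\frac34$ by a direct contraction in $X^{s,b}$. Both of their arguments rescale to small $|E|$, so that the energy term is a perturbation at high frequencies, and their main theorem asserts no growth of the lifespan with $E$. The papers \cite{AG,CCR} are the closest to ours. They go much further in regularity; our concern is the simplicity of the proof and the bound \eqref{life}.

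\subsection{Ideas of the proof}

Let two frequencies $\eta,\zeta\in\Com$ interact to produce $\xi=\eta+\zeta$. We show that the resonance function is
\begin{equation}\label{geom}
\Omega=6\re(\xi\eta\zeta)\,(1-Ek^2),
\end{equation}
where $|k|$ is the curvature of the circle through $0$, $\eta$ and $\xi$. As found in \cite{AG}, the factor $\re(\xi\eta\zeta)$ also appears in the symbol $m$ of the nonlinearity. The second factor can vanish only if $E>0$ and all three frequencies have modulus at most $2\sqrt E$. We have not seen \eqref{geom} in the literature for $E\ne0$. The rational identity behind it is the one which gives the resonance function of KP \cite{Bo}, here applied with $(\bar\xi,\xi)$ in place of the two real frequency variables.

\medskip

It follows at once that $|m|\,|\Omega|^{-1/2}\lesssim|\eta|^{-1/2}$ if $|\eta|\le|\zeta|$ and $|\zeta|^2\geq 8E$. Moreover, $|\eta|^{-1/2}\jb{\eta}^{-s}\in L^2(\R^2)$ exactly when $s>\frac12$. Thus the Cauchy-Schwarz inequality is enough to solve the equation, provided that integration in time gains a factor $|\Omega|^{-1/2}$. We obtain this gain by giving each Fourier mode half a derivative in time, in a norm which makes a Banach algebra. An integration in the angle of $\eta$ then shows that the zeros of $1-Ek^2$ cost only a logarithm of $E$.

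\medskip

For \eqref{life} we estimate the change of the $H^s$ norm over one step of the local theory. If all three frequencies are large, there is a gain because $s>\frac12$. If one of them is small, symmetrization puts the derivative on it, and $\Omega$ is large with $E$ for most angles. The relative change is $O(E^{-\delta})$, so about $E^\delta$ steps can be taken.

\medskip

The general tools are borrowed. Our space is an endpoint variant of Bourgain's spaces \cite{Bo}. Treating the equation for the profile as an integral equation for paths of fractional time regularity is in the spirit of Gubinelli \cite{Gu}. The use of Cauchy-Schwarz is that of Kenig, Ponce and Vega \cite{KPV}; see also \cite{COS}. Symmetrizing and iterating an almost conserved quantity follows Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. No result of these papers is needed below.

\subsection{Organization of this paper}

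Section \ref{S2} contains the factorization and two angular integrals. The bilinear estimate is proved in Section \ref{S3}, and the almost conservation of the $H^s$ norm in Section \ref{S4}; the latter is needed only for \eqref{life}. Section \ref{S5} concludes the proof.

\medskip

{\bf Notations.} We identify $\R^2$ with $\Com$, and write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $E_+=\max(E,0)$. We put $\hat f(\xi)=(2\pi)^{-2}\int e^{-i\re(\bar\xi z)}f\,dxdy$, so that $\widehat{fg}=\hat f*\hat g$, and $\|f\|_{H^s}=\|\jb\xi^s\hat f\|_{L^2}$. The frequencies $\xi,\eta,\zeta$ always satisfy $\xi=\eta+\zeta$, and we ignore the null set where one of them vanishes. The exponent $s>\frac12$ is fixed. Unless otherwise stated, constants in $\lesssim$ depend on $s$ alone.

\section{The resonance function}\label{S2}

In this section we write \eqref{NV} in Fourier variables and collect all that we need about its symbols.

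\subsection{Setting of the problem}

Let $v\in C([0,T];L^2)$ be real-valued. Then $vw\in C([0,T];L^1)$, so \eqref{NV} makes sense in distributions. The symbols of $\partial_z$ and $\partial_{\bar z}$ are $i\bar\xi/2$ and $i\xi/2$, and the transforms of $w$ and $\bar w$ are $-3(\bar\xi/\xi)\hat v$ and $-3(\xi/\bar\xi)\hat v$. Hence \eqref{NV} reads
\[
\partial_t\hat v(\xi)=-ip(\xi)\hat v(\xi)-6i\int\re\Big(\xi\,\frac{\eta}{\bar\eta}\Big)\hat v(\eta)\hat v(\zeta)\,d\eta,
\qquad p(\xi):=2\re\Big(\xi^3-3E\,\frac{\xi^2}{\bar\xi}\Big).
\]
We call $a(t,\xi):=e^{itp(\xi)}\hat v(t,\xi)$ the \emph{profile} of $v$. After symmetrization in $\eta$ and $\zeta$, the Cauchy problem is equivalent to
\begin{equation}\label{Duhamel}
a=\hat v_0+\B(a,a),\qquad
\B(a,b)(t,\xi):=-3i\int m\int_0^te^{it'\Omega}a(t',\eta)\,b(t',\zeta)\,dt'\,d\eta,
\end{equation}
where
\[
m:=\re\Big[\xi\Big(\frac{\eta}{\bar\eta}+\frac{\zeta}{\bar\zeta}\Big)\Big],\qquad
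\Omega:=p(\xi)-p(\eta)-p(\zeta).
\]

\subsection{Factorization}

Define
\[
\theta:=\arg\frac\zeta\eta,\qquad k:=\frac{2\sin\theta}{|\xi|},\qquad
\mu:=\frac{\re(\xi\eta\zeta)}{|\xi\eta\zeta|}\in[-1,1].
\]
By the law of sines, $|k|$ is the curvature in \eqref{geom}. The first of the following formulas is from \cite[Section 3]{AG}.

\begin{lem}\label{factor}
One has
\[
m=2\mu|\xi|\cos\theta,\qquad \Omega=6\mu\,|\xi\eta\zeta|\,(1-Ek^2),\qquad |k|\le\frac{2}{\max(|\xi|,|\zeta|)}.
\]
\end{lem}

\begin{proof}
Since $\bar\eta\zeta=|\eta\zeta|e^{i\theta}$, reduction to a common denominator gives
\[
\frac{\eta}{\bar\eta}+\frac{\zeta}{\bar\zeta}=\frac{\eta\bar\zeta+\bar\eta\zeta}{\bar\eta\bar\zeta}=2\cos\theta\,\frac{\eta\zeta}{|\eta\zeta|}
\]
and
\begin{equation}\label{KP}
\frac{\eta^2}{\bar\eta}+\frac{\zeta^2}{\bar\zeta}-\frac{\xi^2}{\bar\xi}
=\frac{(\eta\bar\zeta-\bar\eta\zeta)^2}{\bar\xi\bar\eta\bar\zeta}=-k^2\,\xi\eta\zeta .
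\end{equation}
Together with $\xi^3-\eta^3-\zeta^3=3\xi\eta\zeta$, these yield the two formulas. The bound $|k|\le2/|\xi|$ is clear. Finally, $\ima(\bar\eta\zeta)=\ima(\bar\eta\xi)$ gives $|\zeta||\sin\theta|\le|\xi|$, that is, $|k|\le2/|\zeta|$.
\end{proof}

\subsection{Integrals over circles}

For $T>0$ and $\omega\in\R$ we put
\[
G(\omega):=\frac{T}{(1+T|\omega|)^{1/2}},\qquad L:=\log\big(2+TE_+^{3/2}\big).
\]

\begin{lem}\label{circle}
Fix $\xi\neq0$ and $r>0$, and let $\eta=re^{-i\varphi}\xi/|\xi|$, $0\le\varphi<2\pi$. Then
\begin{equation}\label{circle1}
\int_{|\eta|\le|\zeta|}m^2G(\Omega)^2\,d\varphi\lesssim\frac{TL}{r}.
\end{equation}
If $E>0$, one also has
\begin{equation}\label{circle2}
\int_{|\eta|\le|\zeta|\le|\xi|}\mu^2G(\Omega)^2\,d\varphi\lesssim\frac{T^{3/2}}{(rE)^{1/2}}.
\end{equation}
\end{lem}

\begin{proof}
We work on the set $|\eta|\le|\zeta|$, where $|\xi|\le2|\zeta|$. Since $|\mu|\le1$, Lemma \ref{factor} gives
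\begin{equation}\label{nomu}
\mu^2G(\Omega)^2\le\frac{T^2}{1+6Tr|\xi||\zeta|\,|1-Ek^2|}.
\end{equation}
The point $\zeta/\eta=(|\xi|/r)e^{i\varphi}-1$ runs once over a circle. A ray meets a circle at most twice, so $\theta$ takes each value modulo $2\pi$ at most twice, and $k$ takes each value at most four times. Differentiating $\theta=\ima\log(\zeta/\eta)$, we find
\begin{equation}\label{jac}
\frac{d\theta}{d\varphi}=\re\frac\xi\zeta=\frac{|\xi|^2+|\zeta|^2-|\eta|^2}{2|\zeta|^2}\ge\frac{|\xi|^2}{2|\zeta|^2},
\qquad\text{hence}\qquad
\Big|\frac{dk}{d\varphi}\Big|\ge\frac{|\xi||\cos\theta|}{|\zeta|^2}.
\end{equation}

\medskip

\noindent\emph{Proof of \eqref{circle1}.} Let $N:=|\xi|+r$ and $\Lambda:=Tr|\xi|N$. Then $N/3\le|\zeta|\le N$, so that $|k|\le6/N$ and $m^2\le4\mu^2|\xi|N^2|dk/d\varphi|$. Taking $k$ as the variable and using \eqref{nomu}, we obtain
\[
\int_{|\eta|\le|\zeta|}m^2G(\Omega)^2\,d\varphi\le\frac{16T}{r}\,I,\qquad
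I:=N\int_{|k|\le6/N}\frac{\Lambda\,dk}{1+\Lambda|1-Ek^2|}.
\]
If $N^2\ge72E$, then $1-Ek^2\geq\frac12$ and $I\le24$. Otherwise $E>0$, $N\le9\sqrt E$ and $\Lambda\lesssim TE^{3/2}$. With $u=\sqrt E\,|k|$ we then get
\[
I\lesssim\int_0^2\frac{\Lambda\,du}{1+\Lambda|1-u|}+\int_2^\infty\frac{du}{u^2-1}\lesssim\log(2+\Lambda)\lesssim L .
\]

\medskip

\noindent\emph{Proof of \eqref{circle2}.} Here $d\theta/d\varphi\ge\frac12$ by \eqref{jac}, and we take $\theta$ as the variable. Choose $\theta_0\in[0,\frac\pi2]$ with $\sin^2\theta_0=\min\{1,|\xi|^2/(4E)\}$. Then
\[
6|\xi||\zeta|\,|1-Ek^2|\ge\big||\xi|^2-4E\sin^2\theta\big|\ge E\,|\sin^2\theta-\sin^2\theta_0| .
\]
By the symmetries of $\sin^2\theta$, it suffices to integrate over $0\le\theta\le\frac\pi2$. On this interval
\[
|\sin^2\theta-\sin^2\theta_0|=\sin(\theta+\theta_0)\,|\sin(\theta-\theta_0)|\ge\sin^2(\theta-\theta_0)\gtrsim(\theta-\theta_0)^2 .
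\]
By \eqref{nomu}, the integral in \eqref{circle2} is therefore at most a constant times
\[
\int_\R\frac{T^2\,d\theta}{1+TrE(\theta-\theta_0)^2}=\frac{\pi T^{3/2}}{(rE)^{1/2}}.\qedhere
\]
\end{proof}

\section{Bilinear estimates}\label{S3}

We now choose a space in which the time integral in \eqref{Duhamel} gains the factor $G(\Omega)$.

\subsection{Some notation}

For a bounded measurable function $f:\R\to\Com$, let
\[
\|f\|_\A:=\sup|f|+\sup_{h>0}h^{-1/2}\|f-f(\cdot-h)\|_{L^2(\R)} .
\]
The product rule for differences gives $\|fg\|_\A\le\|f\|_\A\|g\|_\A$, and the indicator function of an interval has norm at most $1+\sqrt2<3$. Functions on $[0,T]$ are always extended by zero. Those which are continuous on $[0,T]$ and have finite norm form a Banach algebra $\A_T$.

\medskip

Let $Y_T$ be the space of measurable functions $a$ on $[0,T]\times\R^2$ such that $a(\cdot,\xi)\in\A_T$ and $a(\cdot,-\xi)=\overline{a(\cdot,\xi)}$ for almost every $\xi$, and
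\[
\|a\|_{Y_T}:=\|a^*\|_{L^2(\R^2)}<\infty,\qquad\text{where}\quad a^*(\xi):=\jb\xi^s\|a(\cdot,\xi)\|_\A .
\]
Absolutely convergent series converge in $Y_T$, so it is a real Banach space. By dominated convergence, each $a\in Y_T$ is the profile of a real-valued $v\in C([0,T];H^s)$, and $\|v(t)\|_{H^s}\le\|a\|_{Y_T}$. For real $v_0$, the constant profile satisfies $\|\hat v_0\|_{Y_T}\le3\|v_0\|_{H^s}$.

\medskip

The same definitions apply on any compact time interval. Moving the origin of time translates $a(\cdot,\xi)$ and multiplies it by a constant of modulus one, which preserves the norm. Restriction to a subinterval multiplies the norm by at most $3$. The norm is subadditive when two profiles which agree at a common endpoint are joined.

\begin{rem}\label{Xsb}
For $b>\frac12$ one has $\|f\|_\A\le C_b\|f\|_{H^b(\R)}$, by the Sobolev embedding, Plancherel's theorem and $|1-e^{ih\tau}|^2\le2h|\tau|$. The $X^{s,b}$ norm of $v$ is the norm of $\jb\xi^sa$ in $L^2_\xi H^b_t$. Thus the profile of every real $v\in X^{s,b}$, restricted to $[0,T]$, belongs to $Y_T$.
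\end{rem}

\subsection{A preliminary lemma}

\begin{lem}\label{time}
Let $f\in\A_T$, $\omega\in\R$, and $F(t):=\int_0^te^{i\omega t'}f(t')\,dt'$ for $0\le t\le T$. Then
\[
\|F\|_\A\lesssim G(\omega)\|f\|_\A .
\]
\end{lem}

\begin{proof}
Assume that $\|f\|_\A=1$, and let $\ell:=\min(T,\pi/|\omega|)$. We claim that
\begin{equation}\label{Holder}
|F(t+h)-F(t)|\le(\ell h)^{1/2},\qquad 0\le t<t+h\le T .
\end{equation}
This is clear if $h\le\ell$. If $h>\ell$, then $e^{i\omega\ell}=-1$, and so
\[
F(t+h)-F(t)=\int_t^{t+h}e^{i\omega t'}f(t')\,dt'=-\int_{t+\ell}^{t+h+\ell}e^{i\omega t'}f(t'-\ell)\,dt' .
\]
Averaging the two expressions and using Cauchy-Schwarz, we get
\[
|F(t+h)-F(t)|\le\tfrac12h^{1/2}\|f-f(\cdot-\ell)\|_{L^2}+\ell\sup|f|\le(\ell h)^{1/2},
\]
as claimed. Since $F(0)=0$, \eqref{Holder} gives $\sup|F|\le(\ell T)^{1/2}$. The set of $t$ for which exactly one of $t$, $t-h$ lies in $[0,T]$ has measure at most $2h$, so it also gives $\|F-F(\cdot-h)\|_{L^2}^2\le3\ell Th$ for all $h>0$. Hence $\|F\|_\A\le3(\ell T)^{1/2}\lesssim G(\omega)$.
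\end{proof}

\subsection{Statement of the result and proof}

\begin{prop}\label{bilinear}
There is $C_0=C_0(s)\geq1$ such that, for all $E\in\R$, $T>0$ and $a,b\in Y_T$,
\[
\|\B(a,b)\|_{Y_T}\le C_0\,(TL)^{1/2}\,\|a\|_{Y_T}\|b\|_{Y_T}.
\]
\end{prop}

\begin{proof}
For fixed $\xi$, the integrand in \eqref{Duhamel} is dominated by $2|\xi|a^*(\eta)b^*(\xi-\eta)$, which is integrable in $\eta$. Thus $\B(a,b)(\cdot,\xi)$ is well defined and of class $C^1$. The reality condition holds because $m$ and $\Omega$ are real and odd in $(\eta,\zeta)$. By Minkowski's inequality, Lemma \ref{time} and the algebra property,
\[
\B(a,b)^*(\xi)\lesssim\int K\,a^*(\eta)\,b^*(\zeta)\,d\eta,\qquad K:=\frac{|m|\,G(\Omega)\,\jb\xi^s}{\jb\eta^s\jb\zeta^s}.
\]
By duality, the proposition follows from the case $\rho=0$ of the next estimate, in which $\rho\geq0$ and $f_1,f_2,f_3\geq0$:
\begin{equation}\label{tail}
\iint_{|\eta|,|\zeta|\ge\rho}K\,f_1(\eta)f_2(\zeta)f_3(\xi)\,d\eta\,d\xi\lesssim(TL)^{1/2}\jb\rho^{\frac12-s}\prod_{j=1}^3\|f_j\|_{L^2}.
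\end{equation}
For any kernel $H\geq0$, Cauchy-Schwarz in $\eta$ and then in $\xi$ gives
\begin{equation}\label{CS}
\iint H\,f_1(\eta)f_2(\zeta)f_3(\xi)\,d\eta\,d\xi\le\sup_\xi\Big(\int H^2\,d\eta\Big)^{1/2}\prod_{j=1}^3\|f_j\|_{L^2}.
\end{equation}
Since $K$ is symmetric in $\eta$ and $\zeta$, it suffices to prove \eqref{tail} on the set $|\eta|\le|\zeta|$, where $\jb\xi\le2\jb\zeta$. In polar coordinates, \eqref{circle1} gives
\[
\int_{\rho\le|\eta|\le|\zeta|}K^2\,d\eta\lesssim TL\int_\rho^\infty\frac{dr}{\jb r^{2s}}\lesssim TL\,\jb\rho^{1-2s},
\]
and \eqref{tail} follows from \eqref{CS}.
\end{proof}

\section{Almost conservation for large energies}\label{S4}

The growth of the lifespan with $E$ comes from the following estimate, in which $\delta$ is the exponent defined in \eqref{life}.

\begin{prop}\label{almost}
Let $E\ge1$ and $T\le1$, and let $v$ be a solution of \eqref{NV} with profile $a\in Y_T$. Then
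\[
\Big|\|v(t)\|_{H^s}^2-\|v_0\|_{H^s}^2\Big|\lesssim E^{-\delta}(TL)^{1/2}\|a\|_{Y_T}^3,\qquad0\le t\le T.
\]
\end{prop}

\begin{proof}
For almost every $\xi$ the function $a(\cdot,\xi)$ is $C^1$, by \eqref{Duhamel}. We integrate $\partial_t|a|^2=2\re(\bar a\,\partial_ta)$ first in time, and then in $\xi$ against $\jb\xi^{2s}$. This gives
\begin{equation}\label{increment}
\|v(t)\|_{H^s}^2-\|v_0\|_{H^s}^2=6\ima\iint\jb\xi^{2s}\,m\,J\,d\eta\,d\xi,
\end{equation}
where, with $(\xi_1,\xi_2,\xi_3):=(\eta,\zeta,-\xi)$,
\[
J:=\int_0^te^{it'\Omega}\prod_{j=1}^3a(t',\xi_j)\,dt' .
\]
By Lemma \ref{time},
\begin{equation}\label{J}
|J|\lesssim G(\Omega)\prod_{j=1}^3\jb{\xi_j}^{-s}a^*(\xi_j).
\end{equation}
In particular, the double integral in \eqref{increment} converges absolutely, by \eqref{tail}. Put $\rho:=E^{1/5}$ and $\sigma:=\min(s,\frac32)$, so that $\rho^{\frac12-\sigma}=E^{-\delta}$. We split the integral according to the size of the smallest frequency.

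\medskip

\noindent\emph{Estimate for $\min_j|\xi_j|\ge\rho$.} By \eqref{J} and \eqref{tail}, this region contributes at most a constant times $(TL)^{1/2}\rho^{\frac12-s}\|a\|_{Y_T}^3$, and $\rho^{\frac12-s}\le E^{-\delta}$.

\medskip

\noindent\emph{Estimate for $\min_j|\xi_j|<\rho$.} This region, the measure $d\eta\,d\xi$, and the functions $\mu$, $\Omega=-\sum_jp(\xi_j)$ and $J$ are invariant under permutations of $\xi_1,\xi_2,\xi_3$. Let
\[
m_j:=-\re\Big[\xi_j\sum_{l\ne j}\frac{\xi_l}{\bar\xi_l}\Big],\qquad M:=\sum_{j=1}^3\jb{\xi_j}^{2s}m_j .
\]
Since $m=m_3$, the integral over the region equals $2\iint_DMJ\,d\eta\,d\xi$, where
\[
D:=\{|\eta|\le|\zeta|\le|\xi|,\ |\eta|<\rho\}.
\]
Lemma \ref{factor}, applied to the permuted triples, gives $|m_j|\le2|\mu||\xi_j|$. Using $\xi_1+\xi_2+\xi_3=0$, \eqref{KP} and the bound on $k$, we also have
\[
|m_1+m_2+m_3|=\Big|\re\sum_{j=1}^3\frac{\xi_j^2}{\bar\xi_j}\Big|=|\mu|\,k^2|\xi\eta\zeta|\le4|\mu||\eta| .
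\]
Now write
\[
M=\jb\xi^{2s}(m_1+m_2+m_3)-\big(\jb\xi^{2s}-\jb\eta^{2s}\big)m_1-\big(\jb\xi^{2s}-\jb\zeta^{2s}\big)m_2 .
\]
On $D$ one has $0\le\jb\xi^{2s}-\jb\zeta^{2s}\le2s\jb\xi^{2s-1}|\eta|$ and $\jb\xi\le2\jb\zeta$. Therefore
\[
|M|\lesssim|\mu||\eta|\jb\xi^s\jb\zeta^s\qquad\text{on }D .
\]
In view of \eqref{J}, we apply \eqref{CS} with $H=\mathbf 1_D\,|\mu|\,G(\Omega)\,|\eta|\jb\eta^{-s}$. By \eqref{circle2}, and since $T\le1$ and $E^{1/2}=\rho^{5/2}$,
\[
\int H^2\,d\eta\lesssim\frac{T^{3/2}}{E^{1/2}}\int_0^\rho r^{\frac52-2\sigma}\,dr\lesssim T\rho^{1-2\sigma}=TE^{-2\delta}.
\]
As $L\geq\log2$, this completes the proof.
\end{proof}

\section{Local well-posedness}\label{S5}

We can now prove Theorem \ref{main} in the following precise form. Since $v(t,z)\mapsto v(-t,-z)$ preserves the equation, we consider positive times only.

\begin{thm}\label{Cauchy}
Let $s>\frac12$ and $E\in\R$, and put $c_0:=(24C_0)^{-2}$.
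\begin{enumerate}
\item Let $R,T>0$ satisfy $R^2\,T\log(2+TE_+^{3/2})\le c_0$. For every real $v_0$ with $\|v_0\|_{H^s}<R$, problem \eqref{NV} has a solution $v\in C([0,T];H^s)$ whose profile satisfies $\|a\|_{Y_T}\le6\|v_0\|_{H^s}$. On this ball, the map $v_0\mapsto v\in C([0,T];H^s)$ is Lipschitz and real analytic.
\item For any $T>0$, problem \eqref{NV} has at most one solution with profile in $Y_T$.
\item Let $E>0$ and $0<\alpha<\delta$. There is $c=c(s,\alpha)>0$ such that the solution extends to $[0,T_E]$, where
\[
T_E:=c\,(1+E)^\alpha(1+\|v_0\|_{H^s})^{-2}.
\]
Its profile belongs to $Y_{T_E}$, and $\|v(t)\|_{H^s}\le12\|v_0\|_{H^s}$ on $[0,T_E]$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem 9.1]{KM2} the dependence on the energy is written as $T^*\|v_0\|_{H^s}^\beta\gtrsim E^{\beta\gamma}$ for some $\beta>0$, with $\gamma$ slightly larger than $(8s-7)/16$. This exponent is negative for $s<\frac78$, whereas $\alpha$ is positive for all $s>\frac12$. For $E\ge1$ and $0<\|v_0\|_{H^s}\le R_0$, a bound of that form follows from Theorem \ref{Cauchy} for any $\gamma$, with constants depending also on $R_0$. Indeed, item 3 gives $T^*\gtrsim E^\alpha$, and item 1 with $R=2\|v_0\|_{H^s}$ gives $T^*\gtrsim E^{-3/2}\|v_0\|_{H^s}^{-1}$, because $\log(2+x)\le1+x$. It remains to take the geometric mean with weights $1-\beta$ and $\beta$, for $\beta$ small.

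We do not assert that particular bound uniformly in the size of the data, or as $E\to0$. Its derivation in \cite[Section 8]{KM2} treats $|\xi|$ as comparable to $E^{1/2}$ on the whole block $|\xi|\lesssim E^{1/2}$, a step we could not justify. The auxiliary $X^{s,b}$ bound stated there is replaced here by the bound in $Y_T$. By Remark \ref{Xsb}, every solution in $X^{s,b}$, $b>\frac12$, coincides with ours.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Cauchy}]
\emph{Existence.} By Proposition \ref{bilinear}, the symmetric bilinear map $\B$ has norm at most $1/(24R)$ on $Y_T$. Since $\|\hat v_0\|_{Y_T}\le3R$, the map $a\mapsto\hat v_0+\B(a,a)$ sends the closed ball of radius $6R$ into itself, and has Lipschitz constant at most $\frac12$ there. Its fixed point solves \eqref{Duhamel}. The fixed points for two data satisfy $\|a-\tilde a\|_{Y_T}\le6\|v_0-\tilde v_0\|_{H^s}$, and the choice $\tilde v_0=0$ gives the bound on $a$. Analyticity follows from the implicit function theorem, since \eqref{Duhamel} is polynomial and $2\B(a,\cdot)$ has norm at most $\frac12$.

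\medskip

\noindent\emph{Uniqueness.} Let $a,\tilde a\in Y_T$ be the profiles of two solutions which agree at a time $t_0$, and take $t_0$ as the new origin. On a subinterval of length $T'$ starting there, we have $a-\tilde a=\B(a+\tilde a,a-\tilde a)$, so that
\[
\|a-\tilde a\|_{Y_{T'}}\le3C_0\big(T'\log(2+T'E_+^{3/2})\big)^{1/2}\,\|a+\tilde a\|_{Y_T}\,\|a-\tilde a\|_{Y_{T'}} .
\]
Thus $a=\tilde a$ on this subinterval if $T'$ is below a threshold independent of $t_0$. Finitely many such steps cover $[0,T]$.

\medskip

\noindent\emph{Lifespan.} Let
\[
R:=2(1+\|v_0\|_{H^s}),\qquad T:=\frac{c_0}{2R^2\log(2+E)}\le1 .
\]
Then $L\le2\log(2+E)$, so $R^2TL\le c_0$ and item 1 applies. This already proves item 3 for $E\le1$.

Let $E>1$. Suppose that the solution has been constructed up to time $jT$, and that $\|v(jT)\|_{H^s}\le2\|v_0\|_{H^s}$. Item 1 continues it to $[jT,(j+1)T]$, with a profile of norm at most $12\|v_0\|_{H^s}$ on that interval. Since $(TL)^{1/2}\|v_0\|_{H^s}\le1$, Proposition \ref{almost} gives
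\[
\|v((j+1)T)\|_{H^s}^2\le\|v(jT)\|_{H^s}^2+C_1E^{-\delta}\|v_0\|_{H^s}^2,\qquad C_1=C_1(s).
\]
By induction, $\|v(jT)\|_{H^s}^2\le(1+jC_1E^{-\delta})\|v_0\|_{H^s}^2\le2\|v_0\|_{H^s}^2$ for all integers $0\le j\le E^\delta/C_1$, and a further step can be taken from each of these times. The solution therefore exists, with the stated properties, at least up to the time
\[
\frac{E^\delta\,T}{C_1}=\frac{c_0}{8C_1}\,\frac{E^\delta}{\log(2+E)}\,(1+\|v_0\|_{H^s})^{-2}.
\]
Since $\alpha<\delta$, this exceeds $T_E$ when $c=c(s,\alpha)$ is small enough.
\end{proof}

\end{document}
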